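\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\cE}{\mathcal E}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PS}{\operatorname{PSp}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\vhi=\varphi
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{probA}[thmA]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Group algebras of simple groups]
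{On Brauer's isomorphism problem for group algebras of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1963 Richard Brauer asked when non-isomorphic groups have isomorphic group
algebras. Tong-Viet showed that over the complex numbers this never happens
if one of the groups is simple. We prove the same over every field for all but
finitely many finite simple groups, and for all but finitely many symmetric
groups. The main case is that of groups of Lie type in non-defining
characteristic. It is treated by Malle's method of counting semisimple classes
in two maximal tori of essentially coprime orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. By Wedderburn's theorem
$$\CC G\cong\bigoplus_{\chi\in\Irr(G)}M_{\chi(1)}(\CC),$$
so the complex group algebra holds the same information as the list of
character degrees. Over a field $K$ whose characteristic divides $|G|$ there is
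no such description, and it is much less clear what the algebra $KG$ remembers
of $G$. The following is Problem~2 on Brauer's list \cite{Br63}:

\begin{probA}[Brauer (1963)]   \label{prob:B}
 When do non-isomorphic groups have isomorphic group algebras?
\end{probA}

Dade \cite{Da71} found two solvable groups whose group algebras are isomorphic
over all fields. There are also non-isomorphic $2$-groups with isomorphic group
algebras in characteristic~$2$ \cite{GMR22}, and non-isomorphic almost simple
groups with isomorphic complex group algebras \cite{BY26}. Simple groups are
expected to be rigid. They are determined by their integral group rings
\cite{KLST}, and Kimmerle \cite{Ki02} took up the question for their group
algebras. Tong-Viet \cite{TVa,TVb,TVc} proved that every finite simple group is
determined by its complex group algebra. The same is known for symmetric groups
\cite{TVs} and for quasi-simple groups \cite{BNOT}. These results cover all
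fields over which the group algebra is semisimple. We remove the restriction on
the field:

\begin{thmA}   \label{thm:main}
 There is an absolute constant $n_0$ with the following property. Let $S$ be a
 finite simple group with $|S|>n_0$, let $K$ be any field, and let $G$ be a
 group such that $KG\cong KS$ as $K$-algebras. Then $G\cong S$.
\end{thmA}

\begin{thmA}   \label{thm:sym}
 Let $n$ be sufficiently large. If $KG\cong K\fS_n$ for some field $K$, then
 $G\cong\fS_n$.
\end{thmA}

Together with Tong-Viet's theorem, Theorem~\ref{thm:main} answers
Problem~\ref{prob:B} for simple groups except for finitely many pairs
$(S,\operatorname{char}K)$. We have not computed $n_0$ and we do not settle
these remaining pairs, among which are the sporadic groups at the primes
dividing their order. We know of no actual exception. For groups of Lie type in
their defining characteristic a short argument with blocks works without any
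bound on the order, and we claim no novelty for that case. We are not aware of
an earlier general result for groups of Lie type at the other primes dividing
their order.

The proofs over $\CC$ rest on detailed knowledge of character degrees, in
particular of those that are prime powers. They do not carry over: most Brauer
character degrees of simple groups are unknown, and in non-defining
characteristic the Steinberg character need not stay irreducible. We use instead
the idea behind Malle's treatment of Willems' conjecture for groups of Lie type
\cite[\S4]{Ma21}, which has its roots in \cite{Wi88}; see also \cite{MSW}. Such
a group has two maximal tori whose orders are coprime modulo the centre, so a
given prime $\ell$ avoids one of them. Zsigmondy primes show that this torus
meets many semisimple classes, and each of these yields a character that remains
irreducible modulo~$\ell$.

We apply this on both sides of an isomorphism $KG\cong KS$. For $S$, the two
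tori give large coprime divisors $M_1,M_2$ of $|S|$ such that, outside a small
number of blocks, every irreducible Brauer character has degree divisible by
$M_1$ or by $M_2$. For a simple quotient $T$ of $G$, the class count produces
more blocks than that, and this forces $M_1$ or $M_2$ to divide $|T|$. A second
count shows that $G$ has only one simple quotient. Comparing orders and class
numbers then shows that $G$ is simple.
\medskip

Section~\ref{sec:prelim} contains the invariants we need and a result on perfect
groups without characters of small degree. We then go through the classification
of finite simple groups. Groups of Lie type are considered in
Section~\ref{sec:def} for the defining characteristic and in
Section~\ref{sec:cross} for all other characteristics. Section~\ref{sec:alt}
deals with alternating and symmetric groups.

\section{Preliminary results}   \label{sec:prelim}

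A group of prime order is determined by the dimension of its group algebra, so
from now on simple groups are non-abelian. The letters $c,C$ stand for positive
absolute constants, which may change from one occurrence to the next. A group is
\emph{large} if its order exceeds a suitable absolute constant. We write $k(G)$
for the number of conjugacy classes of $G$. If $G\ne1$ is perfect, $d(G)$
denotes the smallest degree of a non-trivial irreducible complex character. Note
that $G$ acts trivially on any set with at most $d(G)$ elements.

An isomorphism $KG\cong KH$ persists under field extensions. In
characteristic~$0$ it implies that $G$ and $H$ have the same character degrees
with multiplicities, and hence isomorphic group algebras over an algebraically
closed field of any characteristic not dividing $|G|$. So we assume throughout
that \emph{$K$ is algebraically closed of characteristic $\ell>0$}. Blocks and
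Brauer characters are taken with respect to $\ell$.

\begin{lem}   \label{lem:inv}
 Suppose that $KG\cong KH$. Then $|G|=|H|$, $k(G)=k(H)$ and $|G:G'|=|H:H'|$.
 There is a bijection between the blocks of $G$ and of $H$ that preserves the
 degrees of irreducible Brauer characters and the property of having defect
 zero. If $H\ne1$ is perfect, then $d(G)$ is at least the smallest degree of a
 non-trivial irreducible Brauer character of~$H$.
\end{lem}

\begin{proof}
The three numbers are the dimensions of the algebra, of its centre and of its
largest commutative quotient. An isomorphism matches up blocks and their simple
modules, and the blocks of defect zero are those that are simple algebras.
Finally, a perfect group is generated by its $\ell'$-elements. So the reduction
of a non-trivial irreducible character has a non-trivial constituent, and that
constituent is non-linear.
\end{proof}

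Let $X=\hat X/Z(\hat X)$ be a simple group of Lie type. Here $\hat X=\bG^F$ for
a simply connected simple algebraic group $\bG$ in characteristic $p$ and a
Steinberg endomorphism $F$. Let $r=r(X)$ be the rank of $\bG$, $N$ its number of
positive roots, and $q=p^f$ the absolute value of the eigenvalues of $F$ on the
character group of an $F$-stable maximal torus. For Suzuki and Ree groups $2f$
is an odd integer. We set
$$\la=\la(X):=q^r\qquad\text{and}\qquad z=z(X):=|Z(\hat X)|.$$

\begin{lem}   \label{lem:facts}
 Let $X$ be a large simple group of Lie type in characteristic $p$.
 \begin{enumerate}[\rm(a)]
  \item We have $|X|_p=q^N$, $cq^N\la\le|\hat X|_{p'}\le Cq^N\la$ and
   $\log|\hat X|\le C(\log\la)^2$. The Schur multiplier of $X$ has order $z$,
   which is prime to $p$, and $z\le r+1\le C\log\la$.
  \item We have $\la/z\le k(X)\le C\la$.
  \item Non-trivial projective representations of $X$ in characteristic
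   different from $p$ have degree at least $\la^{1/2}$. Moreover
   $d(X)\le\la^C$, and $X$ has a non-trivial irreducible representation in
   characteristic $p$ of degree at most $C\log|X|$.
  \item For every prime $t\ne p$ we have $|\hat X|_t\le8^r\la\le\la^C$.
 \end{enumerate}
\end{lem}

\begin{proof}
Part (a) is read off from \cite[Tab.~24.1--24.3]{MT}, and (b) follows from
\cite[Thm.~1.1]{FG12}. The first claim in (c) is a weak form of the
Landazuri--Seitz bounds \cite[Thm.~5.3.9]{KL90}. For the other two, use the
permutation character on a parabolic subgroup of smallest index and a
composition factor of the adjoint module. For (d), a Sylow $t$-subgroup of
$\hat X$ normalises an $F$-stable maximal torus \cite[II.5.19]{SS70}. This torus
has at most $(q+1)^r$ rational points, and the $t$-part of the order of the Weyl
group is at most $4^r$.
\end{proof}

By the next lemma it will be enough to prove that $G$ is simple.

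\begin{lem}   \label{lem:simple}
 If $G$ and $S$ are simple and $KG\cong KS$, then $G\cong S$.
\end{lem}

\begin{proof}
By \cite[Thm.~5.1]{KLST}, the only pairs of non-isomorphic simple groups of equal
order are $\{\fA_8,\PSL_3(4)\}$ and $\{\Omega_{2n+1}(q),\PS_{2n}(q)\}$ with
$n\ge3$ and $q$ odd. The first two groups have $14$ and $10$ classes. For the
other pairs we compare the smallest non-trivial Brauer character degrees. If
$\ell$ divides $q$, this degree is $2n+1$ for $\Omega_{2n+1}(q)$ and is larger
for $\PS_{2n}(q)$, see \cite[\S5.4]{KL90}. Otherwise it is at most $(q^n+1)/2$
for $\PS_{2n}(q)$, because of the Weil characters, while for $\Omega_{2n+1}(q)$
it exceeds this value by \cite[Thm.~5.3.9]{KL90}.
\end{proof}

For a perfect group $G\ne1$ let $R(G)$ be the intersection of its maximal normal
subgroups. Then $G/R(G)=T_1\times\cdots\times T_m$ for simple groups $T_i$,
which we call the \emph{simple quotients} of $G$. The following result is in the
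spirit of the theory of quasirandom groups \cite{Go08}.

\begin{prop}   \label{prop:struct}
 There is an absolute constant $0<\gamma\le1/2$ with the following property. Let
 $G\ne1$ be perfect, $R=R(G)$, and let $w$ be a prime with $|G|_w=w^v$. Assume
 that $v\le d(G)^\gamma$ and that no simple quotient $T_i$ of $G$ is of Lie type
 in characteristic~$w$. Then:
 \begin{enumerate}[\rm(a)]
  \item $|R|_w$ divides the product of the orders of the Schur multipliers of
   the $T_i$;
  \item if $w=\ell$, then irreducible Brauer characters from distinct blocks of
   $T_i$ lie in distinct blocks of $G$.
 \end{enumerate}
\end{prop}

\begin{proof}
Suppose that a simple group $T$, not of Lie type in characteristic $w$, is a
quotient of a subgroup of $\GL_a(w)$. Then $a\ge2$. By the theorem of Feit and
Tits \cite{FT78}, either $T$ has a non-trivial projective representation of
degree at most $a$ in characteristic $w$, or $T$ embeds into $\Sp_{2b}(2)$ with
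$2^b\le a$. In the second case $T$ acts non-trivially on $4^b\le a^2$ points. In
the first case, for large $T$, either $T=\fA_u$ with $u\le a+2$ by
\cite[Prop.~5.3.7]{KL90}, or Lemma~\ref{lem:facts}(c) applies. So there is an
absolute constant $C_1\ge1$ such that always $d(T)\le a^{C_1}$. We put
$\gamma=1/(2C_1)$.

Let $Y$ be a chief factor of $G$ of order divisible by $w$. If $Y$ is
non-abelian, it has at most $v\le d(G)$ simple factors, so $G$ fixes each of them
and $Y$ is simple. Since $G$ is perfect and $Y$ has solvable outer automorphism
group, $G/C_G(Y)\cong Y$, whence $R\le C_G(Y)$. If $Y$ is abelian of order $w^a$
and not central, then a simple quotient $T$ of $G/C_G(Y)\le\GL_a(w)$ satisfies
$$d(G)\le d(T)\le v^{C_1}\le d(G)^{1/2},$$
which is absurd.

Thus every chief factor of $G$ below $R$ is a $w'$-group or is central. Hence $R$
has a normal $w$-complement $O$, and $R/O$ lies in the hypercentre of $G/O$. By
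Gr\"un's lemma the hypercentre of a perfect group is its centre. So $G/O$ is a
perfect central extension of $T_1\times\cdots\times T_m$ by the $w$-group $R/O$,
which gives~(a). If $w=\ell$, the blocks of $G/O$ are blocks of $G$, and they
correspond bijectively to the blocks of $G/R$, see
\cite[Thms.~(9.9) and~(9.10)]{Na98}. Blocks of a direct product are products of
blocks of the factors, so (b) follows.
\end{proof}

\section{Groups of Lie type in defining characteristic}   \label{sec:def}

In this case the number of blocks already suffices.

\begin{thm}   \label{thm:def}
 Let $S=\bG^F/Z(\bG^F)$ be simple of Lie type in characteristic $\ell$. If
 $KG\cong KS$, then $G\cong S$.
\end{thm}

\begin{proof}
The group $S$ has exactly two blocks, the principal block and the block of defect
zero containing the Steinberg character \cite[\S8.5]{Hu06}. By
Lemma~\ref{lem:inv}, $G$ is perfect, and its only irreducible character outside
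the principal block is a character $\chi$ of degree $|G|_\ell$. As $\chi$ has
defect zero, $O_\ell(G)=1$.

Suppose that $O:=O_{\ell'}(G)\ne1$. All characters in the principal block have
$O$ in their kernel, so $\chi$ is the only one that does not. Therefore
$$|G/O|\,(|O|-1)=|G|-|G/O|=|G|_\ell^2.$$
Then $G/O$ is a perfect $\ell$-group and so $G=O$, although $\ell$ divides $|G|$.

Hence the socle of $G$ is a product $Y_1\times\cdots\times Y_m$ of simple groups
of order divisible by $\ell$. The constituents of the restriction of $\chi$ to
the socle have defect zero, so each $Y_i$ has a non-principal block. For every
$0\le j\le m$ the socle thus has a block with exactly $j$ non-principal factors.
No two of these are $G$-conjugate, so $G$ has at least $m+1$ blocks, and $m=1$.
Being almost simple and perfect, $G$ is simple, and Lemma~\ref{lem:simple}
applies.
\end{proof}

\begin{rem}
 In contrast to the complex case, the degrees alone do not determine a simple
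 group. By Steinberg's tensor product theorem, $\SL_2(2^f)$ has $\binom fi$
 irreducible $2$-Brauer characters of degree $2^i$ for $0\le i\le f$, and no
 others. The same is true of the solvable group $(\fS_3)^f$.
\end{rem}

\section{Groups of Lie type in non-defining characteristic}   \label{sec:cross}

Let $X$ be a large simple group of Lie type in characteristic $p\ne\ell$, with
the notation of Section~\ref{sec:prelim}. Let $(\bG^*,F)$ be dual to $(\bG,F)$
and let $X^*$ be the derived subgroup of $\bG^{*F}$. This is a simple group of
order $|X|$ and of index $z$ in $\bG^{*F}$, and it is supplemented by every
maximal torus of $\bG^{*F}$. So the $X^*$-class and the $\bG^{*F}$-class of a
semisimple element $s\in X^*$ coincide. We put
$$D(s):=|X^*:C_{X^*}(s)|_{p'}.$$

By Lusztig's Jordan decomposition (see \cite[\S2.6]{GM20}), $\Irr(X)$ is the
disjoint union of series $\cE(s)$ indexed by the semisimple classes of $X^*$. All
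degrees in $\cE(s)$ are divisible by $D(s)$, and the semisimple characters in
$\cE(s)$ have degree $D(s)$. For a semisimple $\ell'$-element $s$ let
$\cE_\ell(s)$ be the union of the series $\cE(sx)$, where $x$ runs over the
$\ell$-elements of $C_{X^*}(s)$. By theorems of Brou\'e--Michel and Hiss
\cite[Thm.~9.12]{CE04}, $\cE_\ell(s)$ is a union of blocks, each of which meets
$\cE(s)$. (They are stated for $\hat X$. They pass to $X$ since each block of
$\hat X$ dominates at most one block of its central quotient $X$.) The
divisibility in the next lemma was observed by Hiss and Malle
\cite[Prop.~1]{HM01}.

\begin{lem}   \label{lem:series}
 Let $s\in X^*$ be a semisimple $\ell'$-element. All irreducible Brauer
 characters in $\cE_\ell(s)$ have degree divisible by $D(s)$, and one of them has
 degree $D(s)$. Moreover, $\cE_\ell(1)$ consists of at most $\exp(C\sqrt r)$
 blocks.
\end{lem}

\begin{proof}
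For $x$ as above we have $C_{X^*}(sx)\le C_{X^*}(s)$, so $D(s)$ divides all
ordinary degrees in $\cE_\ell(s)$. Brauer characters are integral linear
combinations of restrictions of ordinary characters of their block, so $D(s)$
divides their degrees as well. In particular a character of degree $D(s)$ in
$\cE(s)$ stays irreducible. The number of blocks in $\cE_\ell(1)$ is at most the
number of unipotent characters. For classical types these are labelled by
partitions of $r+1$ or by symbols of rank $r$ \cite[\S\S4.3--4.4]{GM20}, so there
are at most $\exp(C\sqrt r)$ of them.
\end{proof}

Let $\pi(p,e)$ denote the set of primes modulo which $p$ has order exactly $e$.
By Zsigmondy's theorem it is non-empty if $e\ge3$ and $(p,e)\ne(2,6)$. We write
$\Phi_e$ for the $e$th cyclotomic polynomial. The next two propositions adapt the
choice of tori and the counting argument of \cite[\S4]{Ma21} to our purpose.

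\begin{prop}   \label{prop:two}
 There are disjoint sets $\pi_1,\pi_2$ of prime divisors of $|X|_{p'}$ such that:
 \begin{enumerate}[\rm(a)]
  \item $\log|X|_{\pi_i}\ge(\log\la)^{4/5}$ for $i=1,2$;
  \item for every semisimple element $1\ne s\in X^*$, the number $D(s)$ is
   divisible by $|X|_{\pi_1}$ or by $|X|_{\pi_2}$;
  \item if $r>8$, then each $\pi_i$ has the form $\pi(p,e)$ with $e\ge3$ and
   $|X|_{\pi_i}=(p^e-1)_{\pi_i}$.
 \end{enumerate}
\end{prop}

\begin{proof}
First let $X$ be classical with $r\ge3$, or of type $E_7$. We take
$\pi_i=\pi(p,e_if)$ with $e_i$ as in Table~\ref{tab:tori}. There, $\tilde n$
stands for $2n$, $n/2$ or $n$ according as $n$ is odd, $n\equiv2\pmod4$ or
$n\equiv0\pmod4$. In all cases $e_i\ge3$ and $r/2\le e_i\le4r$.

\begin{table}[ht]
\caption{Two centralisers}   \label{tab:tori}
{\small$$\begin{array}{l|cc|cc}
 X& e_1& |C_{\bG^{*F}}(x_1)|& e_2& |C_{\bG^{*F}}(x_2)|\\
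\hline
 A_{n-1},\ n\ge4& n& (q^n-1)/(q-1)& n-1& q^{n-1}-1\\
 \tw2A_{n-1},\ n\ge4& \tilde n& (q^n-(-1)^n)/(q+1)& \widetilde{n-1}&
   q^{n-1}+(-1)^n\\
 B_n,C_n,\ n\ge3\text{ odd}& 2n& q^n+1& n& q^n-1\\
 B_n,C_n,\ n\ge4\text{ even}& 2n& q^n+1& n-1& (q^{n-1}-1)(q^3-q)\\
 D_n,\ n\ge5\text{ odd}& 2n-2& (q^{n-1}+1)(q+1)& n& q^n-1\\
 D_n,\ n\ge4\text{ even}& 2n-2& (q^{n-1}+1)(q+1)& n-1& (q^{n-1}-1)(q-1)\\
 \tw2D_n,\ n\ge4& 2n& q^n+1& 2n-2& (q^{n-1}+1)(q-1)\\
 E_7& 14& q^7+1& 7& q^7-1
\end{array}$$}
\end{table}

Modulo any $w\in\pi_i$ the order of $q$ is $e_i$, so $w\ge5$ and $w\nmid z$. The
order polynomial of $\hat X$ is divisible by $\Phi_{e_i}$ exactly once, and by no
$\Phi_{e_iw^j}$ with $j\ge1$. This gives~(c). For $e=e_if$, the part of
$\Phi_e(p)$ prime to $\pi(p,e)$ is $1$ or a prime divisor of $e$. Also
$\Phi_e(p)\ge p^{\phi(e)}/4$, and Euler's function satisfies
$\phi(e)\ge ce^{9/10}$. Hence
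$$\log|X|_{\pi_i}\ge c(fr)^{9/10}\log p-\log(16fr),$$
and (a) follows since $\log\la=fr\log p$ is large.

Let $x_i\in X^*$ have prime order in $\pi_i$. Its centraliser in $\bG^{*F}$ has
the order given in the table. It is one of the maximal tori used in
\cite[Tab.~1 and~2]{Ma21}, except that in types $B_n,C_n$ with $n$ even the
centraliser of $x_2$ has a factor of type $A_1$. In each row the two orders have
greatest common divisor $z$. So $C_{X^*}(x_1)$ and $C_{X^*}(x_2)$ have coprime
orders. Consequently, for $s\ne1$ the group $C_{X^*}(s)$ cannot contain elements
of both kinds, which proves~(b).

In all other cases $r\le8$, and $X^*$ has a cyclic Hall subgroup $A$ with
$c\la\le|A|\le C\la$ such that $C_{X^*}(x)=A$ for all $1\ne x\in A$. For
$\PSL_2(q)$ its order is $q+1$ if $q$ is even, and the odd one of $(q\pm1)/2$
otherwise. For $\PSL_3(q)$, $\PSU_3(q)$ and $\PS_4(q)$ its order is
$(q^2+q+1)/z$, $(q^2-q+1)/z$ and $(q^2+1)/z$. For the exceptional types we
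intersect $X^*$ with a torus of the order given in \cite[Tab.~2]{Ma21}. Let
$\pi_1$ be the set of prime divisors of $|A|$, and $\pi_2$ the set of remaining
prime divisors of $|X|_{p'}$. Then $|X|_{\pi_2}\ge cq^N\ge c\la$, so (a) holds.
If $s\ne1$ and $|C_{X^*}(s)|$ is divisible by a prime in $\pi_1$, then
$C_{X^*}(s)$ is conjugate to $A$. This gives~(b).
\end{proof}

\begin{prop}   \label{prop:count}
 Let $\pi$ be a set of primes containing neither $p$ nor $\ell$, with
 $|X|_\pi>1$. Let $n_\pi$ be the number of classes of $\pi$-elements of $X^*$.
 Then at least $n_\pi-1$ blocks of $X$ contain an irreducible Brauer character
 whose degree divides $|X|_{p'}$ and is not divisible by $|X|_\pi$. Furthermore:
 \begin{enumerate}[\rm(a)]
  \item $n_\pi\ge\delta\,|X|_\pi^{\,\delta}$ for some $\delta>0$ depending only
   on $r$;
  \item if $r>8$, $\pi=\pi(p,e)$ with $e\ge3$, and $|X|_\pi=(p^e-1)_\pi$, then
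   $n_\pi\ge|X|_\pi/(2r)$.
 \end{enumerate}
\end{prop}

\begin{proof}
For each class of $\pi$-elements $s\ne1$, Lemma~\ref{lem:series} gives an
irreducible Brauer character of degree $D(s)$ in $\cE_\ell(s)$. Different classes
give different blocks. As $s$ lies in its own centraliser, $|X|_\pi$ does not
divide $D(s)$.

For (a), write $|\hat X|_{p'}$ as the product of its cyclotomic factors (for
Suzuki and Ree groups, of the factors in the usual refinement). Their number is
bounded in terms of $r$, and each of them divides the order of a maximal torus of
$\bG^{*F}$. Choose a factor with largest $\pi$-part. The corresponding torus
meets $X^*$ in a subgroup of index $z\le r+1$. Elements of a maximal torus that
are conjugate in $\bG^*$ are conjugate under the Weyl group, whose order is also
bounded in terms of $r$. This proves~(a).

For (b) put $M=|X|_\pi$ and $j=e/\gcd(e,f)$. Then $q$ has order $j$ modulo every
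prime in $\pi$. So $M$ divides $\Phi_j(q)$, and $\Phi_j$ divides the order
polynomial of the classical group $\hat X$. If $j\le2$, it does so at least three
times, while $z_\pi$ divides $\Phi_j(q)$; then $M^2$ would divide $|X|$. So
$j\ge3$ and $z_\pi=1$, and for the same reason $\Phi_j$ occurs only once. Let
$\bS$ be a Sylow $\Phi_j$-torus of $\bG^*$, see \cite[\S25]{MT}. Then $\bS^F$ has
order $\Phi_j(q)$ and contains a subgroup $A\le X^*$ of order $M$. For $s\in A$
the Sylow $\Phi_j$-tori of $C^\circ_{\bG^*}(s)$ are conjugate under
$C^\circ_{\bG^*}(s)^F$, so $N_{\bG^{*F}}(\bS)$ controls fusion in $A$. Since
$\Phi_j$ occurs once, this normaliser induces on $\bS$ a cyclic group whose order
is one of the degrees of the Weyl group, and hence at most $2r$. So $A$ meets at
least $M/(2r)$ classes.
\end{proof}

We also need to know that a proper covering group of a large simple group of Lie
type does not have the order of a simple group in the same characteristic. The
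proof uses Artin's invariants \cite{Ar55,KLST}.

\begin{lem}   \label{lem:order}
 Let $S,T$ be large simple groups of Lie type in the same characteristic $p$. If
 $|S|=y|T|$ for a divisor $y$ of $z(T)$, then $y=1$.
\end{lem}

\begin{proof}
Suppose that $y>1$. The orders of $S$ and $T$ have the same prime divisors and
the same $p$-part $p^{fN}$. If this is $p$, then both groups are $\PSL_2(p)$,
which is impossible. So neither of them is $\PSL_2(p)$.

For $X\in\{S,T\}$ view the order formula of $\hat X$ as a polynomial in $p$, and
let $\alpha>\beta$ be the two largest $e$ for which it is divisible by $\Phi_e$.
Then $\beta\ge2$, and $\beta>6$ if $p=2$ since $X$ is large. For $e\ge3$ with
$(p,e)\ne(2,6)$, the factor $\Phi_e$ occurs if and only if $|X|$ has a prime
divisor in $\pi(p,e)$. Hence $S$ and $T$ have the same $\alpha$ and $\beta$, and
so also the same values of
$$\mu:=\frac{\alpha}{\alpha-\beta}\qquad\text{and}\qquad
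  \nu:=\frac{2fN}{\alpha}-\mu.$$
Put $\kappa:=fr/\alpha$. By Lemma~\ref{lem:facts}(a), $\la(T)/\la(S)$ agrees up
to a bounded factor with $|\hat T|/|\hat S|=z(T)/(yz(S))$. Therefore
$\kappa(T)/\kappa(S)=\log\la(T)/\log\la(S)$ lies strictly between $3/4$ and $4/3$
for large groups. The order formulas give the values in Table~\ref{tab:artin},
where $\tw2A_3$ appears as $\tw2D_3$.

\begin{table}[ht]
\caption{Invariants of the group order}   \label{tab:artin}
{\small$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
 X& \alpha/f& \mu& \nu& \kappa\\
\hline
 A_{n-1},\ n\ge2& n& n& -1& (n-1)/n\\
 \tw2D_n,\ n\ge3& 2n& n& -1& 1/2\\
 B_n,C_n,\ n\ge2& 2n& n& 0& 1/2\\
 D_n,\ n\ge4& 2n-2& n-1& 1& n/(2n-2)\\
 \tw2A_{n-1},\ n\ge3\text{ odd}& 2n& n/2& -1/2& (n-1)/(2n)\\
 \tw2A_{n-1},\ n\ge6\text{ even}& 2n-2& (n-1)/2& 1/2& 1/2\\
\hline
 \tw2B_2,\ 3\nmid 2f& 8& 4/3& -1/3& 1/4\\
 \tw2B_2,\ 3\mid 2f& 8& 3/2& -1/2& 1/4\\
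 {}^2G_2& 12& 3/2& -1/2& 1/6\\
 G_2,\ \tw3D_4& 6,\ 12& 2& 0& 1/3\\
 \tw2F_4& 24& 2& 0& 1/6\\
 F_4,\ \tw2E_6& 12,\ 18& 3& 1& 1/3\\
 E_6& 12& 4& 2& 1/2\\
 E_7& 18& 9/2& 5/2& 7/18\\
 E_8& 30& 5& 3& 4/15
\end{array}$$}
\end{table}

Whenever groups from two different rows have the same $(\mu,\nu)$, their values
of $\kappa$ differ by a factor of at least $4/3$. So $S$ and $T$ belong to the
same row, with the same $n$ in the classical case. It is not the row of $G_2$ and
$\tw3D_4$, as $z(T)>1$. The two types cannot be $F_4$ and $\tw2E_6$, because
$\Phi_{5\alpha/9}$ occurs for $\tw2E_6$ but not for $F_4$. Thus $S$ and $T$ have
the same type up to exchanging $B_n$ and $C_n$, and then $\alpha$ determines $f$.
This gives $|S|=|T|$, a contradiction.
\end{proof}

\begin{thm}   \label{thm:cross}
 Let $S$ be a large simple group of Lie type in characteristic $p\ne\ell$. If
 $KG\cong KS$, then $G\cong S$.
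\end{thm}

\begin{proof}
Put $P=\la(S)$ and $L=\log P$. Let $\pi_1,\pi_2$ be the sets attached to $S$ by
Proposition~\ref{prop:two}, and $M_j=|S|_{\pi_j}$. By Lemmas~\ref{lem:inv}
and~\ref{lem:facts}, $G$ is perfect with
$$d(G)\ge P^{1/2},\qquad \log|G|\le CL^2,\qquad k(G)\le CP.$$
By Lemma~\ref{lem:series} and Proposition~\ref{prop:two}(b), an irreducible Brauer
character of $S$ of degree divisible by neither $M_1$ nor $M_2$ lies in
$\cE_\ell(1)$, which consists of at most $\exp(C\sqrt L)$ blocks. Passing to $G$
we obtain:
\begin{enumerate}
 \item[$(*)$] Fewer than $\exp(L^{2/3})$ blocks of $G$ contain an irreducible
  Brauer character whose degree is divisible by neither $M_1$ nor $M_2$.
\end{enumerate}

\emph{Step 1: the simple quotients.}
Let $T$ be a simple quotient of $G$. Then $d(T)\ge P^{1/2}$, so $T$ is large. It
is not an alternating group $\fA_u$, since $u>P^{1/2}$ would give $|T|>|G|$. So
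$T$ is of Lie type, say in characteristic $t$. Lemma~\ref{lem:facts}(c) gives
$\la(T)\ge P^c$. It also gives $t\ne\ell$, because the non-trivial irreducible
Brauer characters of $G$ have degree at least $P^{1/2}$. Note that
$r(T)\le C\log|G|\le CL^2$.

If $t\ne p$, then $|T|_t\le|S|_t\le P^C$ by Lemma~\ref{lem:facts}(d). If
$r(S)\le8$, then even $|S|\le P^C$. On the other hand
$|T|_t\ge\la(T)^{r(T)/2}$. So there is an absolute constant $\rho\ge8$ such that
$$r(T)>\rho\quad\text{implies}\quad t=p\ \text{ and }\ r(S)>8.\leqno(1)$$
Since $\log_2|G|\le d(G)^\gamma$, Proposition~\ref{prop:struct} applies to every
prime that is not the characteristic of a simple quotient. In particular it
applies to $\ell$.

\emph{Step 2: $M_1$ or $M_2$ divides $|T|_{t'}$.}
Of the two sets attached to $T$ by Proposition~\ref{prop:two}, choose one, $\pi$
say, that does not contain $\ell$. Then $\log|T|_\pi\ge cL^{4/5}$. We apply
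Proposition~\ref{prop:count} to $T$, using part (a) if $r(T)\le8$ and part (b)
otherwise. It yields more than $\exp(L^{2/3})$ blocks of $T$, each containing an
irreducible Brauer character of degree dividing $|T|_{t'}$. These characters lie
in distinct blocks of $G$ by Proposition~\ref{prop:struct}(b). By $(*)$, one of
their degrees is divisible by $M_1$ or $M_2$.

\emph{Step 3: $G$ has only one simple quotient.}
Suppose that $G$ maps onto a product $T_1\times T_2$ of simple groups. Then
$|T_1||T_2|$ divides $|S|$. By Step~2 we may number the factors so that $M_j$
divides the part of $|T_j|$ prime to the characteristic of $T_j$, for $j=1,2$. By
symmetry we may assume that $\ell\notin\pi_1$. Now $|T_1|_{\pi_1}=M_1$ and
$|T_1|_{\pi_2}=1$, and the characteristic of $T_1$ does not lie in $\pi_1$.

So we can apply Proposition~\ref{prop:count} to $T_1$ with $\pi=\pi_1$. If
$r(T_1)\le\rho$ we use part~(a). Otherwise the hypotheses of part~(b) hold, by
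(1) and Proposition~\ref{prop:two}(c) for $S$. As $\log M_1\ge L^{4/5}$, we find
irreducible Brauer characters in more than $\exp(L^{2/3})$ blocks of $T_1$, and
hence of $G$, whose degrees divide $|T_1|$ and are not divisible by $M_1$. These
degrees are prime to $M_2$, contrary to~$(*)$.

\emph{Step 4: $G$ is simple.}
Let $R=R(G)$, so that $T=G/R$ is simple of Lie type, in characteristic $t$ say.
By Proposition~\ref{prop:struct}(a), and by Lemma~\ref{lem:facts}(b) together
with $k(T)\le k(G)$, we have
$$|R|_{t'}\ \text{ divides }\ z(T)\qquad\text{and}\qquad
  \la(T)\le C\,z(T)\,P.\leqno(2)$$

Assume first that $t=p$. Then $|\hat S|_{p'}=z(S)|G|_{p'}\le z(S)|\hat T|_{p'}$,
so Lemma~\ref{lem:facts}(a) and (2) give
$$|R|_p=\frac{|S|_p}{|T|_p}
  \le C\,\frac{|\hat S|_{p'}}{P}\cdot\frac{\la(T)}{|\hat T|_{p'}}
  \le C\,z(S)\,z(T).$$
Hence $|R|\le CL^6\le d(G)$, and $G$ acts trivially on $R$ by conjugation. So $G$
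is a covering group of $T$ and $|R|$ divides $z(T)$. Lemma~\ref{lem:order} shows
that $R=1$.

Now assume that $t\ne p$, so $r(T)\le\rho$. By (2) and Lemma~\ref{lem:facts}(d),
$$|S|_p=|G|_p\le|\hat T|_p\le C\la(T)\le CP.$$
Outside type $A_1$ we have $N\ge3r/2$, that is, $|S|_p\ge P^{3/2}$. Therefore
$S=\PSL_2(q)$, and $\la(T)\ge cq$. If $T$ were not of type $A_1$, then
$|T|\ge c\la(T)^4>|S|$. So $T=\PSL_2(Q)$ with $Q\ge cq$. It follows that
$|R|\le C$, so again $R$ is central. If $R\ne1$, then $G=\SL_2(Q)$ with $Q$ odd,
and
$$Q^3-Q=(q^3-q)/\gcd(2,q-1).$$
Since $Q\ne q$, also $q$ is odd. Being an odd prime power dividing $Q^2-1$, it is
at most $Q+1$. But then the right hand side is at most $Q(Q+1)(Q+2)/2$, which is
less than $Q^3-Q$ for $Q>4$. So $R=1$ in this case too.

Thus $G$ is simple, and we conclude with Lemma~\ref{lem:simple}.
\end{proof}

\section{Alternating and symmetric groups}   \label{sec:alt}

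Here we exploit the fact that $n!$ has too many large prime factors for them to
come from groups of Lie type with few classes.

\begin{prop}   \label{prop:alt}
 Let $n$ be sufficiently large and let $G$ be a perfect group of order $n!/2$
 with $k(G)\le\exp(3\sqrt n)$ and $d(G)\ge n/2-1$. Then $G$ has a quotient
 $\fA_u$ with $n/2\le u\le n$ and $u\ne n-1$.
\end{prop}

\begin{proof}
All simple quotients $T_1,\ldots,T_m$ of $G$ are large. Suppose that they are all
of Lie type, with $T_i$ in characteristic $t_i$. By Lemma~\ref{lem:facts} we have
$k(T_i)\ge\la(T_i)^{1/2}$. As $\prod_ik(T_i)\le k(G)$, this gives
$\sum_i\log\la(T_i)\le6\sqrt n$, and therefore
$$\sum_i\log|\hat T_i|\le Cn\qquad\text{and}\qquad\sum_i\log t_i\le6\sqrt n.$$
Let $\delta=\gamma/2\le1/4$, and let $\pi$ be the set of primes $w$ with
$n^{1-\delta}<w\le n$. For $w\in\pi$ the exponent of $w$ in $|G|$ is at most
$n/(w-1)\le2n^\delta\le d(G)^\gamma$. So by Proposition~\ref{prop:struct}(a),
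either $w$ is one of the $t_i$, or $|G|_w$ divides $\prod_i|\hat T_i|$. Hence
$$\log|G|_\pi\le Cn+12\,n^{\delta+1/2}\le Cn.$$
On the other hand, the estimates of Mertens and Chebyshev give
$$\log|G|_\pi\ge\sum_{w\in\pi}\Big(\frac nw-1\Big)\log w\ge\delta n\log n-Cn.$$
This is a contradiction for large $n$. So $G/U\cong\fA_u$ for some normal
subgroup $U$. Clearly $u\le n$, and $u-1\ge d(G)$ gives $u\ge n/2$.

Suppose that $u=n-1$, so $|U|=n$. A second maximal normal subgroup of $G$ would
have index at most $n$, forcing $d(G)\le\sqrt n$. So every non-trivial quotient
of $G$ maps onto $\fA_{n-1}$. Since $|\Aut(U)|\le n^{\log_2n}<|\fA_{n-1}|$, it
follows that $U$ is central. But the Schur multiplier of $\fA_{n-1}$ has
order~$2$.
\end{proof}

\begin{thm}   \label{thm:alt}
 Let $H=\fA_n$ or $H=\fS_n$, with $n$ sufficiently large. If $KG\cong KH$, then
 $G\cong H$.
\end{thm}

\begin{proof}
The non-linear irreducible Brauer characters of $H$ have degree at least $n-2$
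\cite[Prop.~5.3.7]{KL90}. The standard bound for the number of partitions gives
$k(\fA_n)\le2k(\fS_n)\le\exp(3\sqrt n)$.

Let $H=\fA_n$. By Lemma~\ref{lem:inv} and Proposition~\ref{prop:alt}, $G$ has a
quotient $\fA_u$ with $u\ne n-1$. As $u-1\ge d(G)\ge n-2$, we get $u=n$ and
$G\cong\fA_n$.

Now let $H=\fS_n$. Then $|G:G'|=2$. The simple modules of $G/G''$ have dimension
at most~$2$, and hence dimension~$1$. On a $K\fS_n$-module all of whose
composition factors have dimension~$1$, the perfect group $\fA_n$ acts trivially.
So $K[G/G'']$ is a quotient of $K[\fS_n/\fA_n]$, which shows that $G'$ is
perfect. By Clifford theory its non-trivial irreducible Brauer characters have
degree at least $n/2-1$, and so $d(G')\ge n/2-1$ as in Lemma~\ref{lem:inv}. Also
$k(G')\le2k(G)$. Proposition~\ref{prop:alt} now gives $U\unlhd G'$ with
$G'/U\cong\fA_u$, where $u\ge n/2$ and $u\ne n-1$. Let $\vhi$ be the irreducible
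Brauer character of $G'/U$ of degree $u-1$ or $u-2$ contained in the natural
permutation character, and let $g\in G\setminus G'$.

If $U^g\ne U$, then $G'$ maps onto $\fA_u\times\fA_u$, and comparing orders gives
$u\le3n/5$. The product $\vhi\vhi^g$ is irreducible and $G$-invariant, so it
extends to $G$ by \cite[Thm.~(8.12)]{Na98}. Its degree lies between $(n/2-2)^2$
and $9n^2/25$. But by James \cite[Thm.~7]{Ja83}, no irreducible Brauer character
of $\fS_n$ has degree strictly between $n-1$ and $n(n-5)/2$.

So $U$ is normal in $G$, and $G/U$ is $\fS_u$ or $\fA_u\times C_2$. In both cases
$\vhi$ extends to $G$, whence $u-1\ge n-2$. Thus $u=n$ and $U=1$. Finally,
$k(\fA_n\times C_2)>k(\fS_n)$, because $n$ has a self-conjugate partition. Hence
$G\cong\fS_n$.
\end{proof}

This proves Theorem~\ref{thm:sym}. None of the lower bounds imposed on the group
orders depends on $\ell$. By the classification of finite simple groups,
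Theorem~\ref{thm:main} is therefore a consequence of Theorems~\ref{thm:def},
\ref{thm:cross} and~\ref{thm:alt}.

\begin{thebibliography}{99}

\bibitem{Ar55} E. Artin, The orders of the classical simple groups.
\emph{Comm. Pure Appl. Math. \bf8} (1955), 455--472.

\bibitem{BNOT} C. Bessenrodt, H. N. Nguyen, J. B. Olsson and H. P. Tong-Viet,
Complex group algebras of the double covers of the symmetric and alternating
groups. \emph{Algebra Number Theory \bf9} (2015), 601--628.

\bibitem{BY26} F. Bian and Y. Yang, Almost simple groups with identical character
degree multisets. Preprint, arXiv:2612.04755, 2026.

\bibitem{Br63} R. Brauer, Representations of finite groups. In: \emph{Lectures on
Modern Mathematics, Vol.~I}, Wiley, New York, 1963, 133--175.

\bibitem{CE04} M. Cabanes and M. Enguehard, \emph{Representation Theory of Finite
Reductive Groups}. Cambridge University Press, 2004.

\bibitem{Da71} E. C. Dade, Deux groupes finis distincts ayant la m\^eme alg\`ebre
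de groupe sur tout corps. \emph{Math. Z. \bf119} (1971), 345--348.

\bibitem{FT78} W. Feit and J. Tits, Projective representations of minimum degree
of group extensions. \emph{Canad. J. Math. \bf30} (1978), 1092--1102.

\bibitem{FG12} J. Fulman and R. Guralnick, Bounds on the number and sizes of
conjugacy classes in finite Chevalley groups with applications to derangements.
\emph{Trans. Amer. Math. Soc. \bf364} (2012), 3023--3070.

\bibitem{GMR22} D. Garc\'{\i}a-Lucas, L. Margolis and \'A. del R\'{\i}o,
Non-isomorphic 2-groups with isomorphic modular group algebras.
\emph{J. reine angew. Math. \bf783} (2022), 269--274.

\bibitem{GM20} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups
of Lie Type: A Guided Tour}. Cambridge University Press, 2020.

\bibitem{Go08} W. T. Gowers, Quasirandom groups. \emph{Combin. Probab. Comput.
\bf17} (2008), 363--387.

\bibitem{HM01} G. Hiss and G. Malle, Low-dimensional representations of special
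unitary groups. \emph{J. Algebra \bf236} (2001), 745--767.

\bibitem{Hu06} J. E. Humphreys, \emph{Modular Representations of Finite Groups of
Lie Type}. Cambridge University Press, 2006.

\bibitem{Ja83} G. D. James, On the minimal dimensions of irreducible
representations of symmetric groups. \emph{Math. Proc. Cambridge Philos. Soc.
\bf94} (1983), 417--424.

\bibitem{Ki02} W. Kimmerle, Group rings of finite simple groups. \emph{Resenhas
\bf5} (2002), 261--278.

\bibitem{KLST} W. Kimmerle, R. Lyons, R. Sandling and D. N. Teague, Composition
factors from the group ring and Artin's theorem on orders of simple groups.
\emph{Proc. London Math. Soc. \bf60} (1990), 89--122.

\bibitem{KL90} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the
Finite Classical Groups}. Cambridge University Press, 1990.

\bibitem{Ma21} G. Malle, On Willems' conjecture on Brauer character degrees.
arXiv:2012.08765, 2020.

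\bibitem{MSW} G. Malle, J. Saxl and T. Weigel, Generation of classical groups.
\emph{Geom. Dedicata \bf49} (1994), 85--116.

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite
Groups of Lie Type}. Cambridge University Press, 2011.

\bibitem{Na98} G. Navarro, \emph{Characters and Blocks of Finite Groups}.
Cambridge University Press, 1998.

\bibitem{SS70} T. A. Springer and R. Steinberg, Conjugacy classes. In:
\emph{Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in
Math. 131, Springer, 1970, 167--266.

\bibitem{TVs} H. P. Tong-Viet, Symmetric groups are determined by their character
degrees. \emph{J. Algebra \bf334} (2011), 275--284.

\bibitem{TVa} H. P. Tong-Viet, Alternating and sporadic simple groups are
determined by their character degrees. \emph{Algebr. Represent. Theory \bf15}
(2012), 379--389.

\bibitem{TVb} H. P. Tong-Viet, Simple exceptional groups of Lie type are
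determined by their character degrees. \emph{Monatsh. Math. \bf166} (2012),
559--577.

\bibitem{TVc} H. P. Tong-Viet, Simple classical groups of Lie type are determined
by their character degrees. \emph{J. Algebra \bf357} (2012), 61--68.

\bibitem{Wi88} W. Willems, Blocks of defect zero in finite simple groups of Lie
type. \emph{J. Algebra \bf113} (1988), 511--522.

\end{thebibliography}

\end{document}
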